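\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\eps{\varepsilon}
\newcommand\Prb{\mathbb{P}}
\newcommand\cP{{\mathcal P}}

\begin{document}
\title{A short proof that small components of $k$-nearest neighbour
graphs avoid the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Join each point of a Poisson process of density 1 in a square of area
$n$ to its $k$ nearest neighbours. Walters proved that, with
probability tending to 1, the giant component contains every vertex
near the boundary when $k>0.272\log n$, and the graph is connected when
$k>0.4125\log n$.

We give a short, self-contained proof of both results, based on one
linear inequality between three areas. It also lowers the first
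constant to $0.265$.
\end{abstract}

\section{Introduction}
Let $\cP$ be a Poisson process of density 1 in a square $S_n$ of area
$n$. The graph $G_{n,k}$ has vertex set $\cP$, and two vertices are
joined if at least one of them is among the $k$ nearest neighbours of
the other. Its \emph{giant component} is the component with the most
vertices. An event holds \emph{whp} if its probability tends to 1 as
$n\to\infty$.

That $G_{n,k}$ becomes connected when $k$ is of order $\log n$ was shown
by Xue and Kumar~\cite{XK}. Balister, Bollob\'as, Sarkar and
Walters~\cite{BBSW} placed the threshold between $0.3043\log n$ and
$0.5139\log n$, and later showed that it has a critical
constant~\cite{BBSW2}. They left open the possibility that the last
small components to disappear lie along the sides of $S_n$.
Walters~\cite{W} excluded this by proving the following theorem with
$0.272$ in place of $0.265$.

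\begin{theorem}\label{t:boundary}
There is an $\eps>0$ such that, if $k>0.265\log n$, then with
probability $1-O(n^{-\eps})$ the giant component of $G_{n,k}$ contains
every vertex within distance $\log n$ of the boundary of $S_n$.
\end{theorem}

Our aim is to give a simpler proof. The same argument yields the
second theorem of~\cite{W}.

\begin{theorem}\label{t:centre}
If $k>0.4125\log n$ then $G_{n,k}$ is connected whp.
\end{theorem}

The proof in~\cite{W} finds two empty regions around a small component,
one from a circumscribed hexagon and one from the isoperimetric
inequality. Each gives a probability bound, valid for a certain range of
a parameter, and the two bounds are then balanced against each other.
Near a side of $S_n$ the construction is carried out afresh and a third
bound is required. Corners, and the uniqueness of the large component,
are dealt with by quoting~\cite{BBSW}.

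We use no hexagon, no isoperimetric inequality and no competing bounds.
Instead we show that a small component gives rise to regions $A$ and
$B$, each with at least $k$ points, and an empty region $E$, whose areas
satisfy
\[
 |E|\ge(2+1.278\,\omega)|A|+1.642\,\omega|B|-o(\log n).
\]
Here $\omega=1$ in the interior and $\omega=1/2$ at a side. Markov's
inequality then finishes the proof. The key step is to cut the picture
into horizontal slices. Reflecting the neighbours of the leftmost and
rightmost vertices outwards gives empty space in each slice, and a
one-dimensional inequality (Lemma~\ref{l:slice}) lets us add to this,
without double counting, empty space due to the gap around the
component.

Several ingredients are borrowed. From~\cite{W} we keep the covering of
the component by tiles, the closest pair of vertices across the gap, and
the crescent containing $B$. The use of extreme vertices goes back
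to~\cite{BBSW}, and Ball~\cite{Ball} combines such vertices with a
closest pair in a related model. A union bound over patterns of tiles
appears in~\cite{BBSW2}. Lemma~\ref{l:slice} is a variant of Bonnesen's
inequality for Minkowski sums~\cite{Bon} (see also~\cite{FGSS}), and its
proof is the classical level set argument for inequalities of
Brunn--Minkowski type (see~\cite{Gar}). No result of these papers is
assumed below.

\section{Notation and Preliminaries}
We write $D(x,r)$ for the closed disc with centre $x$ and radius $r$,
and $\rho(x)$ for the distance from a vertex $x$ to its $k$th nearest
neighbour. For a set $X$, we write $|X|$ for its measure (area or
length), $\#X$ for the number of vertices in it, and $\ell_X(y)$ for the
length of its intersection with the horizontal line at height $y$. As
usual, $X+Y=\{x+y:x\in X,\ y\in Y\}$. We ignore events of probability
zero, and call sets disjoint if they overlap in measure zero.
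Logarithms are natural and $n$ is large.

We need two lemmas. The first is the usual exponential moment bound.

\begin{lemma}\label{l:markov}
If $A,B,E\subset S_n$ are disjoint and $s,t\ge1$, then
\[
 \Prb(\#A\ge k,\ \#B\ge k,\ \#E=0)\le
 (st)^{-k}e^{(s-1)|A|+(t-1)|B|-|E|}.
\]
\end{lemma}
\begin{proof}
Apply Markov's inequality to $s^{\#A}t^{\#B}\mathbf 1_{\{\#E=0\}}$,
whose mean is $e^{(s-1)|A|+(t-1)|B|-|E|}$.
\end{proof}

The second is deterministic.

\begin{lemma}\label{l:slice}
Let $K$ be a non-empty finite union of closed axis-parallel squares, and
let $D$ be the disc $D(0,r)$ or its closed upper half. Suppose that
$A_1,A_2\subset K$ and $V\supset K+D$ are bounded measurable sets with
$\ell_V\ge\ell_K+\ell_{A_1}+\ell_{A_2}$. Then, for some $\lambda\ge1$,
\[
 |V\setminus K|\ge\lambda\bigl(|A_1|+|A_2|\bigr)
 +\Bigl(1+\frac1{2\lambda}\Bigr)|D|.
\]
\end{lemma}
\begin{proof}
Put $m=\min(r,\max\ell_K)$, $\lambda=r/m$ and
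$g=\ell_K+\lambda(\ell_{A_1}+\ell_{A_2})$. Note that
$g\le(1+2\lambda)\ell_K$. Also $g\le\ell_V$. For $\lambda=1$ this is the
hypothesis. For $\lambda>1$ we have $\ell_K\le m$, so
$g\le\ell_K+2r\le\ell_V$ wherever $\ell_K>0$, and $g=0$ elsewhere.

We claim that, for every $u>0$,
\begin{equation}\label{e:level}
 |\{\ell_V\ge(1+2\lambda)u\}|\ge
 |\{g\ge(1+2\lambda)u\}|+|\{\ell_D\ge2\lambda u\}|.
\end{equation}
If $u>m$ then the last set is empty, and the claim follows from
$g\le\ell_V$. If $u\le m$ then $X=\{\ell_K\ge u\}$ is a non-empty
compact set and $I=\{\ell_D\ge2\lambda u\}$ is a non-empty closed
interval. For such sets $|X+I|\ge|X|+|I|$, because $X+I$ contains
$X+\min I$ and $\max X+I$, which share just one point. The same
inequality, applied to slices of $K$ and $D$, gives
\[
 \ell_V(y+z)\ge\ell_K(y)+\ell_D(z)\ge(1+2\lambda)u
 \qquad(y\in X,\ z\in I).
\]
So the left side of~\eqref{e:level} is at least $|X+I|\ge|X|+|I|$. Since
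$X\supset\{g\ge(1+2\lambda)u\}$, the claim follows.

Integrating~\eqref{e:level} over $u>0$ gives
\[
 \frac{|V|}{1+2\lambda}\ge
 \frac{|K|+\lambda(|A_1|+|A_2|)}{1+2\lambda}+\frac{|D|}{2\lambda},
\]
which is the required inequality, as $K\subset V$.
\end{proof}

\section{Proof of Theorems~\ref{t:boundary} and~\ref{t:centre}}
Until the last paragraph of this section we assume that
$\frac14\log n\le k\le\log n$. Let $h=\lceil(\log n)^{1/10}\rceil$, and
cut $S_n$ into equal closed square \emph{tiles} of side
$\delta=(1+o(1))\sqrt{\log n}/h$. A \emph{window} is a block of
$h^4\times h^4$ tiles. There are fewer than $n$ tiles, and a window
consists of $h^8=o(\log n)$ of them. Call $\cP$ \emph{good} if
\begin{enumerate}
\item every block of $11\times11$ tiles contains at most $k$ vertices,
\item every block of $3h\times3h$ tiles contains more than $k$ vertices,
\item every window has fewer than $3h^2$ empty tiles.
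\end{enumerate}
For a given block or window, these conditions fail with probability at
most
\[
 (121e\delta^2/k)^k,\qquad 2^ke^{-9h^2\delta^2/2}
 \qquad\text{and}\qquad 2^{h^8}e^{-3h^2\delta^2}
\]
respectively, and each of these is $O(n^{-2})$. Hence $\cP$ is good with
probability $1-O(n^{-1})$. When it is, Condition~1 shows that vertices
at distance at most $5\delta$ are joined, and Condition~2 shows that
$\rho(x)<5h\delta$ for every vertex $x$.

Say that a window \emph{holds} a component $F$ if it contains every
point of $S_n$ within distance $20h\delta$ of $F$. The following weak
form of Lemma~6 of~\cite{BBSW} makes the problem local.

\begin{lemma}\label{l:giant}
If $\cP$ is good then every component other than the giant is held by
some window.
\end{lemma}
\begin{proof}
Call a row or column of a window \emph{full} if it has no empty tile.
All the vertices in a full row or column lie in one component. In each
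window, fewer than $3h^2$ rows and fewer than $3h^2$ columns fail to be
full, and every full row crosses every full column. Moreover, two
windows which differ by a shift of one tile share a full row or column.
So a single component $\Gamma$ contains the vertices of all full rows
and columns of all windows.

Let $x$ be a vertex of another component $F$. Choose a window $W$
containing all tiles that are within $h^4/3$ rows and $h^4/3$ columns of
$x$. The vertices of $F$ in $W$ occupy fewer than $3h^2$ columns, and an
edge changes the column number by at most $5h$. Thus a path from $x$
inside $W$ stays within $15h^3$ columns of $x$, and likewise within
$15h^3$ rows. Since $15h^3+21h<h^4/3$, no path from $x$ leaves $W$, and
$W$ holds $F$. Finally, $F$ has at most $h^8k$ vertices while $\Gamma$
meets every window, so $\Gamma$ is the giant.
\end{proof}

Both theorems now reduce to the next estimate.

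\begin{lemma}\label{l:main}
Let $W$ be a window meeting exactly $j$ sides of $S_n$. The probability
that $\cP$ is good and $W$ holds a component is at most
$n^{o(1)}\theta_j^{-k}$, uniformly in $W$, where
\[
 \theta_0=11.3,\qquad\theta_1=6.62,\qquad\theta_2=1.41.
\]
\end{lemma}
\begin{proof}
By symmetry we may assume that $W$ meets the bottom of $S_n$ if $j=1$,
and the bottom and the left side if $j=2$. Suppose that $\cP$ is good
and $W$ holds $F$. Then no other side of $S_n$ is within $20h\delta$ of
$F$. We write $X\lesssim Y$ to mean $X\le Y+O(h\delta^2)$, with an
absolute implied constant. Note that $h\delta^2=o(\log n)$.

\medskip\noindent
{\it Step 1: The regions.}
Let $K$ be the union of the tiles containing a vertex of $F$, let $E$ be
the union of the empty tiles of $W$, and let $V=K\cup E$. Every vertex
in $K$ belongs to $F$, since vertices in the same tile are joined. For a
vertex $x$, let $N(x)$ be the union of the tiles containing its $k$
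nearest neighbours. Tiles have diameter less than $2\delta$, so
$N(x)\subset D(x,\rho(x)+2\delta)$. If $x\in F$ then $N(x)\subset K$.

Let $L$ and $R$ be the leftmost and rightmost vertices of $F$. Choose
vertices $P\in F$ and $Q\notin F$ whose distance $r$ is as small as
possible. They are not joined, so $r>5\delta$ and
$\rho(P),\rho(Q)\le r$. Also $r<5h\delta$, because the $3h\times3h$
block whose bottom left tile is immediately to the right of the tile of
$R$ contains a vertex. Put $B=N(Q)$. This lies in $W$ and is disjoint
from $K$ and $E$.

If $x\in F$, then every vertex at distance less than $\max(r,\rho(x))$
from $x$ is in $F$. Hence
\begin{equation}\label{e:V}
 S_n\cap D\bigl(x,\max(r,\rho(x))-2\delta\bigr)\subset V
 \qquad\text{for all }x\in F.
\end{equation}
Let $D$ be the disc $D(0,r-4\delta)$ if $j=0$, its upper half if $j=1$,
and its upper right quarter if $j=2$. Then $K+D\subset S_n$,
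so~\eqref{e:V} gives $K+D\subset V$. With $\omega=2^{-j}$ we have
$\omega\pi r^2\lesssim|D|$.

\medskip\noindent
{\it Step 2: Comparing the areas.}
We shall find a union of tiles $A\subset K$ with $\#A\ge k$ such that
\begin{equation}\label{e:goal}
 (s-1)|A|+(t-1)|B|\lesssim|E|,
\end{equation}
where $s,t\ge1$ depend only on $j$ and satisfy $st\ge\theta_j$.

The neighbours of $Q$ are not in $F$, so they are at distance at least
$r$ from $P$. Thus $B\subset D(Q,r+2\delta)\setminus D(P,r-2\delta)$.
The crescent $D(Q,r)\setminus D(P,r)$ has area
$(\frac\pi3+\frac{\sqrt3}2)r^2<0.609\pi r^2$, so
\begin{equation}\label{e:crescent}
 |B|\lesssim0.609\pi r^2.
\end{equation}

This is already enough in a corner. If $j=2$, translating $D$ to a
rightmost point of $K$ shows that $|E|\ge|D|$, and so
$0.41|B|\lesssim|E|$. Thus~\eqref{e:goal} holds with $A=N(P)$, $s=1$ and
$t=1.41$. For the rest of this step let $j\le1$.

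Every point of $N(P)$ is at distance more than $r-4\delta$ from every
point of $B$. So if we translate $N(P)$ by $r-4\delta$ in the direction
from $P$ to $Q$, the image misses $B$. Both the image and $B$ lie in
$D(Q,r+6\delta)$, whence
\begin{equation}\label{e:shift}
 |N(P)|+|B|\lesssim\pi r^2.
\end{equation}

Next, let $A_1$ be the set of points of
$N(L)\cap D(L,\rho(L)-2\delta)$ lying more than $\delta$ to the right of
$L$. The rest of $N(L)$ lies in an annulus and a strip, each of width
$O(\delta)$ and length $O(h\delta)$, so $|N(L)|\lesssim|A_1|$. Reflect
$A_1$ in the vertical line through $L$. Heights are unchanged, so the
image is in $S_n$, and therefore in $V$ by~\eqref{e:V}. It lies strictly
to the left of $K$. In the same way we obtain $A_2\subset N(R)$, with
$|N(R)|\lesssim|A_2|$, whose mirror image lies in $V$ strictly to the
right of $K$. Consequently $\ell_V\ge\ell_K+\ell_{A_1}+\ell_{A_2}$.
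Writing $a=\min(|A_1|,|A_2|,|N(P)|)$, we get from Lemma~\ref{l:slice}
(with radius $r-4\delta$) a number $\lambda\ge1$ such that
\begin{equation}\label{e:empty}
 2\lambda a+\omega\Bigl(1+\frac1{2\lambda}\Bigr)\pi r^2\lesssim|E|.
\end{equation}

It remains to eliminate $r$ and $\lambda$. By~\eqref{e:crescent}
and~\eqref{e:shift},
\begin{align*}
 1.642|B|&\lesssim\pi r^2,\\
 1.278a+1.642|B|=1.278(a+|B|)+0.364|B|&\lesssim\tfrac32\pi r^2.
\end{align*}
Add these with weights $1-1/\lambda$ and $1/\lambda$, and substitute
in~\eqref{e:empty}, to get
\[
 \Bigl(2\lambda+\frac{1.278\,\omega}{\lambda}\Bigr)a
 +1.642\,\omega|B|\lesssim|E|.
\]
The coefficient of $a$ is increasing for $\lambda\ge1$, so it is at
least $2+1.278\,\omega$. Let $A$ be the smallest in area of $N(L)$,
$N(R)$ and $N(P)$. Then $|A|\lesssim a$, so~\eqref{e:goal} holds with
\[
 s=3+1.278\,\omega,\qquad t=1+1.642\,\omega.
\]
For $j=0$ we have $st=4.278\times2.642>11.3$, and for $j=1$ we have
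$st=3.639\times1.821>6.62$.

\medskip\noindent
{\it Step 3: The probability.}
We have found disjoint unions $A$, $B$, $E$ of tiles of $W$ which
satisfy~\eqref{e:goal} and have $\#A\ge k$, $\#B\ge k$ and $\#E=0$.
There are at most $4^{h^8}=n^{o(1)}$ triples of disjoint unions of tiles
of $W$. For each fixed triple satisfying~\eqref{e:goal},
Lemma~\ref{l:markov} bounds the probability of these three counts by
$(st)^{-k}e^{O(h\delta^2)}\le n^{o(1)}\theta_j^{-k}$. Summing over the
triples proves the lemma.
\end{proof}

There are $n^{1/2+o(1)}$ windows within distance $\log n$ of the
boundary, and only four windows meet two sides. By Lemmas~\ref{l:giant}
and~\ref{l:main}, the probability that some vertex within $\log n$ of
the boundary is outside the giant component is at most
\[
 O(n^{-1})+n^{o(1)}\bigl(n^{1/2}\,6.62^{-k}+1.41^{-k}\bigr).
\]
Since $0.265\log6.62>0.5008$ and $0.265\log1.41>0.09$, this is
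$O(n^{-0.0008})$ when $k>0.265\log n$. Summing over all windows instead,
we find that $G_{n,k}$ is disconnected with probability at most
\begin{equation}\label{e:all}
 O(n^{-1})+n^{o(1)}\bigl(n\,11.3^{-k}+n^{1/2}\,6.62^{-k}+1.41^{-k}\bigr).
\end{equation}
Since $0.4125\log11.3>1.0002$, this tends to 0 when $k>0.4125\log n$.

Finally, if $k>\log n$ then $G_{n,k}$ contains
$G_{n,\lfloor\log n\rfloor}$, which by~\eqref{e:all} is connected with
probability $1-O(n^{-0.3})$. So both theorems hold for these $k$ as
well.\qed

\section*{Open Questions}
Our proof, like that of~\cite{W}, uses the neighbours of only one vertex
outside the small component. In the construction behind the lower bound
of~\cite{BBSW}, the vertices are unusually dense all around it.

\begin{question*}
Can the slicing argument take account of several outside vertices at
once, and so bring the constant in Theorem~\ref{t:centre} substantially
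closer to $0.3043$?
\end{question*}

\end{document}
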